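\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\fr}{\mathrm{fr}}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Treedepth Fragility of Planar Graphs via\\ Layered Separators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak and Sereni proved that the treedepth of a planar graph can be reduced to
$\Oh(q^3\log q)$ by deleting a random set that contains each vertex with probability at
most $1/q$, and that treedepth $\Omega(q^2\log q)$ is sometimes unavoidable. We close
this gap: the answer is $\Theta(q^2\log q)$. The same holds for graphs drawn on a fixed
surface with a bounded number of crossings per edge. The proof applies the recursion on
layered separators to sets whose size is polynomial in $q$. The best known bounds for
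$q$-centered colourings of planar graphs were also $\Omega(q^2\log q)$ and
$\Oh(q^3\log q)$. There the outcome is different: we construct planar graphs that need
$\Omega(q^{9/4}/\log^2 q)$ colours.
\end{abstract}

\section{Introduction}

A \emph{move} on a graph removes at most one vertex from each connected component. The
\emph{treedepth} $\td(G)$ is the least number of moves that remove all the vertices of
$G$. For an integer $q\geq 2$, the \emph{fractional treedepth-fragility rate} $\fr_q(G)$
is the least $t$ for which there is a random set $X\subseteq V(G)$ such that
$\Pr[v\in X]\leq 1/q$ for every vertex $v$, and $\td(G-X)\leq t$ for every outcome.
Fractional fragility, introduced by Dvo\v{r}\'ak~\cite{Dvorak}, abstracts the shifting
technique behind Baker's approximation schemes~\cite{Baker}. Dvo\v{r}\'ak and
Sereni~\cite{DS} proved that the largest rate of a planar graph is $\Omega(q^2\log q)$ and
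$\Oh(q^3\log q)$. Recently Hodor, La, Micek and Rambaud~\cite{HLMR} showed that the lower
bound is tight for planar graphs of bounded treewidth, and listed the general planar case
as open.

This paper solves that problem by means of \emph{layered separators}. A \emph{layering}
of $G$ is a sequence of sets, the \emph{layers}, that partition $V(G)$ so that no edge
skips a layer. A \emph{BFS layering} groups the vertices by their distance from a root.
For each BFS layering of a planar triangulation there is a tree-decomposition in which
every bag has at most three vertices in each layer~\cite{DMW}; these bags are the layered
separators that we use. Dujmovi\'c and Frati~\cite{DF} construct stack layouts by removing
a layered separator and recursing on the components, all of which reuse the same stacks
(see~\cite{DFJW} for an earlier recursion of this kind). The total cost is that of one
separator times $\log n$. We arrange for each such recursion to halve a set of only
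$q^{\Oh(1)}$ marked objects, which turns $\log n$ into $\Oh(\log q)$.

\begin{theorem}\label{th:fr}
Every planar graph $G$ has $\fr_q(G)=\Oh(q^2\log q)$. Hence, by the lower bound
in~\cite{DS}, the largest rate of a planar graph is $\Theta(q^2\log q)$.
\end{theorem}

Theorem~\ref{th:fr} extends to two larger families. A connected graph of Euler genus $g$
has a layering and a set $A$, with at most $2g$ vertices in each layer, such that $G-A$ is
planar~\cite{DJMMUW}. Delete the layers in a random residue class modulo $2q$, together
with the set that Theorem~\ref{th:fr} gives for $G-A$ and $2q$. Then $4gq$ moves remove
what is left of $A$, and we obtain the following. For fixed $g$, the previous bound was
$\Oh(q^3\log q)$; see~\cite{HLMR}.

\begin{corollary}\label{cor:genus}
Every graph $G$ of Euler genus $g$ has $\fr_q(G)=\Oh(gq+q^2\log q)$.
\end{corollary}

Next let $G$ be \emph{$(g,k)$-planar}, that is, drawn on a surface of Euler genus at most
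$g$ so that no edge is crossed more than $k$ times. Such graphs have bounded
degeneracy~\cite{DEW}, so $G$ has an orientation with out-degree at most some $d=d(g,k)$.
Obtain $G'$ by turning the crossings into vertices, and let $B_v$ consist of $v$ and the
crossings on the edges leaving $v$. Each $B_v$ is connected in $G'$, and each vertex of
$G'$ is in at most two of these sets. Take $X'$ from Corollary~\ref{cor:genus} for $G'$
and $(1+dk)q$, and put $X=\{v: B_v\cap X'\neq\emptyset\}$. Then $\Pr[v\in X]\leq 1/q$.
Moreover, $G-X$ is a minor of the strong product $(G'-X')\boxtimes K_2$, whose treedepth
is at most $2\,\td(G'-X')$. As treedepth is minor-monotone, we get:

\begin{corollary}
For fixed $g$ and $k$, the largest rate of a $(g,k)$-planar graph is $\Theta(q^2\log q)$.
\end{corollary}

Centered colourings are a second way of reducing a graph to pieces of small treedepth. A
vertex colouring is \emph{$q$-centered} if every connected subgraph receives more than $q$
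colours or has a colour that appears exactly once. These colourings characterise classes
of bounded expansion~\cite{NO}, and the number of colours governs the running time of
algorithms for subgraph isomorphism~\cite{PS}. D\k{e}bski, Felsner, Micek and
Schr\"oder~\cite{DFMS} proved that $\Oh(q^3\log q)$ colours suffice for planar graphs and
that $\Omega(q^2\log q)$ are sometimes needed. Again the lower bound is tight for planar
graphs of bounded treewidth~\cite{HLMR}. Nevertheless, the analogue of
Theorem~\ref{th:fr} fails by a polynomial factor.

\begin{theorem}\label{th:cen}
For every $q\geq 2$ there is a planar graph whose $q$-centered colourings all use
$\Omega(q^{9/4}/\log^2 q)$ colours.
\end{theorem}

Thus the two parameters have different exponents on planar graphs. We do not determine
the exponent for centered colourings; it lies between $9/4$ and $3$.

Besides the recursion of~\cite{DF}, we borrow the following. Bounding treedepth relative
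to a vertex set, and peeling off such sets in rounds, is the approach of Hodor et
al.~\cite{HLMR}; the new steps are Lemmas~\ref{le:path} and~\ref{le:face}. In the proof of
Theorem~\ref{th:cen}, the use of identically coloured copies comes from D\k{e}bski et
al.~\cite{DFMS}, and the cycle-space argument in Lemma~\ref{le:steiner} is due to
Tim\'ar~\cite{Timar}.

\section{Proofs of Theorem~\ref{th:fr} and Theorem~\ref{th:cen}}

Logarithms are binary, and all implicit constants are absolute. Vertices of the random
set are \emph{deleted}, whereas vertices taken by moves are \emph{removed}. For a set $S$,
let $\td(G,S)$ be the least number of moves after which no vertex of $S$ remains in $G$.
These moves may also remove vertices outside $S$.

A sequence of moves on $G$ restricts to one on any subgraph, so $\td(G,S)$ does not
increase when we pass to a subgraph. We also use the following observation.
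\begin{itemize}
\item[$(*)$] Let $F$ be a graph on $S\subseteq V(G)$ in which two vertices are adjacent
whenever some path of $G$ joins them and has no internal vertex in $S$. Then
$\td(G,S)\leq\td(F)$.
\end{itemize}
Indeed, for $R\subseteq S$, two vertices of $S$ in one component of $G-R$ lie in one
component of $F-R$. Hence moves on $F$ are moves on $G$.

\medskip
\noindent{\bf Two halving lemmas.} The first is the usual separator recursion, applied to
marked vertices.

\begin{lemma}\label{le:halve}
If $G$ has a tree-decomposition with bags of size at most $k$, then
$\td(G,S)\leq k\lceil\log(|S|+1)\rceil$ for every $S\subseteq V(G)$.
\end{lemma}

\begin{proof}
If $S\neq\emptyset$, there is a bag whose removal leaves at most $|S|/2$ vertices of $S$
in each component~\cite{RS}. Remove it in at most $k$ moves and recurse in all components
simultaneously.
\end{proof}

For path-decompositions, random deletion eliminates the dependence on the number of
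vertices. From now on $a\geq 2$ is an integer; eventually $a=6q$.

\begin{lemma}\label{le:path}
If $F$ has a path-decomposition with bags of size at most $k$, then
$\fr_a(F)\leq 13k\lceil\log(8k^2a+1)\rceil$.
\end{lemma}

\begin{proof}
After adding edges, $F$ is the intersection graph of closed real intervals, with every
point in at most $k$ of them. Let $N=2ka$ and $\lambda=\lceil\log(4Nk+1)\rceil$.

{\em Ranks.} For $i=1,\dots,k$, consider the intervals that are inclusion-maximal among
those still unranked. Choose a minimal subfamily of them with the same union, and give its
members \emph{rank} $i$. Each step covers every point of an unranked interval, so all
intervals get a rank. By minimality, intervals of rank $i$ have distinct left endpoints,
and no point lies in three of them.

Let $x$ have rank at least $i$. An interval of rank $i$ is not a proper subset of $x$, so
if its left endpoint lies in $x$, then it contains the right endpoint of $x$. Thus $x$
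contains at most two left endpoints of intervals of rank $i$.

{\em The deleted set.} For each $i$, split the sorted left endpoints of rank $i$ into
consecutive groups of size $N$, ignoring a last incomplete group. Choose one point
uniformly from each group and call it an \emph{$i$-wall}. Put an interval in $X$ if it
contains an $i$-wall for some $i$ not exceeding its rank. This has probability at most
$2k/N=1/a$.

The \emph{span} of a connected subgraph $K$ of $F-X$ is the union of its intervals, which
is an interval. If the span contains no $i$-wall, then it contains no complete group of
rank $i$, so $K$ has fewer than $2N$ vertices of rank $i$. For integers
$1\leq\alpha<\beta$, say that $K$ has \emph{type $(\alpha,\beta)$} if all its ranks are at
least $\alpha$ and it has fewer than $2N$ vertices of each rank below $\beta$. If all
ranks in $K$ are at least $\alpha$, then its span contains no $\alpha$-wall, so $K$ has
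type $(\alpha,\alpha+1)$. In particular, the components of $F-X$ have type $(1,2)$.

{\em The moves.} Let $K$ have type $(\alpha,\beta)$. If $\beta>k$, then $K$ has at most
$2Nk$ vertices, and $k\lambda$ moves remove it by Lemma~\ref{le:halve}. Otherwise we
perform the following \emph{stage}.

Let $\delta=\beta-\alpha$, and let $W$ be the set of all $i$-walls with
$i\leq\beta+\delta$. An interval of $K$ containing a point of $W$ has one of the $2\delta$
ranks $\alpha,\dots,\beta+\delta-1$. Hence each point of $W$ lies in at most $4\delta$
intervals of $K$. For each interval of $K$ of rank below $\beta$, mark the nearest point
of $W$ weakly to the left of its left endpoint and the nearest one weakly to the right, if
they exist. At most $4Nk$ points are marked. Remove the intervals containing the median
marked point and recurse on both sides simultaneously. After $4\delta\lambda$ moves, no
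remaining interval contains a marked point.

Let $K'$ be a remaining component. If it has no vertex of rank below $\beta$, then it has
type $(\beta,\beta+1)$. Otherwise its span contains the left endpoint of such a vertex and
no marked point, hence no point of $W$. Then $K'$ has type $(\alpha,\beta+\delta)$. In
both cases the sum of the two entries of the type grows by at least $\delta$, and we
continue with $K'$.

Along any nested sequence of components, the last stage starts with $\alpha+\beta<2k$ and
has $\delta<k$. The values of $\delta$ therefore sum to less than $3k$, and
$\td(F-X)\leq 12k\lambda+k\lambda$.
\end{proof}

\noindent{\bf Removing one face.} Call a set $Z\subseteq V(C)$ \emph{cofacial} in $C$ if
adding a new vertex with neighbourhood $Z$ yields a planar graph. We want to remove $Z$ in
$\Oh(a\log a)$ moves. This will be repeated $a$ times, so the vertices left for later may
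be deleted only with probability $\Oh(1/a^2)$. We begin with graphs of bounded radius.

\begin{lemma}\label{le:face}
Let $C$ have a tree-decomposition with bags of size at most $3a+1$. Let $Z$ be cofacial in
$C$, and let $o\in Z$ be at distance less than $a^2$ from every vertex. Then there are a
set $S\supseteq Z$, which is a union of vertex sets of paths from $o$ to $Z$, and a random
set $X$ such that
\begin{enumerate}
\item $\td(C-X,S)=\Oh(a\log a)$ for every outcome, and
\item $\Pr[v\in X]\leq 3/a$ for $v\in S$, and $\Pr[v\in X]\leq 1/a^2$ for $v\notin S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z=\{o\}$, take $S=Z$ and $X=\emptyset$. So assume $|Z|\geq 2$.

{\em The set $S$.} Let $S_0=Z$. For $t=1,\dots,a$, give weight $w_t(v)=a$ to each
$v\in S_{t-1}$ and weight $w_t(v)=1$ to every other vertex. Let $d_t(v)$ be the least
total weight of a path from $o$ to $v$, ends included. Take a shortest-path tree for these
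weights rooted at $o$, and let $T_t$ be the union of its paths from $o$ to $Z$. Put
$S_t=S_{t-1}\cup V(T_t)$, and finally $S=S_a$. Since $d_t(v)\leq a\cdot a^2$ for every
$v$, a path of $T_t$ starting at $o$ has at most $a^3$ vertices.

Now choose $t\in\{1,\dots,a\}$ uniformly at random, and write $T,w,d$ for $T_t,w_t,d_t$.

{\em The order of the paths of $T$.} Embed $C$ in the plane together with a new vertex $p$
with neighbourhood $Z$. Let $z_0=o,z_1,\dots,z_{m-1}$ be the cyclic order of $Z$ around
$p$, and let $z_m=z_0$. Let $P_i$ be the path of $T$ from $o$ to $z_i$, and put
$B_i=V(P_i)\cup V(P_{i+1})$ for $0\leq i<m$.

All leaves of $T$ are in $Z$, so $T$ together with $p$ and its edges is $2$-connected.
Each face of this graph is bounded by a cycle, which must pass through $p$. Hence there
are $m$ faces, and the $i$-th is bounded by $pz_i$, $pz_{i+1}$ and the path of $T$ from
$z_i$ to $z_{i+1}$. This has two consequences.
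\begin{itemize}
\item[(A)] The neighbours of a component of $C-V(T)$ all lie in one set $B_i$. So do the
two ends of an edge of $C[V(T)]$.
\item[(B)] For each $x\in V(T)$, the sets $B_i$ containing $x$ are consecutive.
\end{itemize}
For (A), the component or edge lies in the closure of a face. For (B), the root is in
every $B_i$, so let $x\neq o$. The edge from $x$ to its parent lies on exactly two faces.
Thus there are exactly two indices $i$ for which $x$ is on just one of $P_i$ and
$P_{i+1}$. As $x$ is not on $P_0=P_m$, the paths containing $x$ are consecutive, and (B)
follows.

{\em The deleted set.} We take $X=X_1\cup X_2\cup X_3$. First, let
$X_1=S_t\setminus S_{t-1}$. The $a$ possible values of $X_1$ are disjoint subsets of $S$.

Second, give each vertex $v$ the set of $w(v)$ integers
$J(v)=\{d(v)-w(v)+1,\dots,d(v)\}$. Choose a residue class modulo $a^2$ uniformly at
random, and let $X_2$ consist of the vertices $v$ for which $J(v)$ meets it. Given $t$,
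this has probability $w(v)/a^2$. The other integers form \emph{blocks} of $a^2-1$
consecutive integers. For a block $I$, let $V_I=\{v:J(v)\subseteq I\}$; these sets
partition $V(C)\setminus X_2$. For an edge $uv$ we have $d(v)-w(v)\leq d(u)$ and
$d(u)-w(u)\leq d(v)$, so $J(u)\cup J(v)$ consists of consecutive integers. Hence no edge
joins two different sets $V_I$.

Third, let $U=V(T)\setminus(X_1\cup X_2)$. Every vertex of $U$ is in $S_{t-1}$ and so has
weight $a$. The sets $J(v)$ along a path $P_i$ are disjoint, because $P_i$ is a shortest
path. Therefore $|B_i\cap V_I\cap U|\leq 2a$. Let $F$ be the graph on $U$ obtained by
making each set $B_i\cap V_I\cap U$ a clique. By (B), listing these sets by $I$ and then
by $i$ gives a path-decomposition of $F$. Lemma~\ref{le:path} yields a random set
$X_3\subseteq U$ with $\td(F-X_3)=\Oh(a\log a)$.

A vertex of $S$ lies in each of $X_1,X_2,X_3$ with probability at most $1/a$. A vertex
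outside $S$ has weight $1$ and can lie only in $X_2$. This proves the second assertion.

{\em The moves.} Consider a path of $C-X$ with both ends in $U$ and no internal vertex in
$U$. It lies within one set $V_I$. Its internal vertices avoid $T$, since
$V(T)\subseteq U\cup X$, so its ends lie in a common $B_i$ by (A). They are thus adjacent
in $F-X_3$. By $(*)$, we can remove all vertices of $T$ from $C-X$ in $\Oh(a\log a)$
moves.

Each remaining component lies in a component $D$ of $C-V(T)$. By (A), $D$ has at most
$2a^3$ neighbours. Let $x\in S\cap V(D)$. For some $s$, the vertex $x$ lies on a path of
$T_s$ from $o$ to $Z$. As $Z\subseteq V(T)$, this path leaves $D$ after $x$. Hence $x$ is
an ancestor in $T_s$ of a neighbour of $D$. Counting the choices of $s$, of the neighbour
and of the ancestor gives
\[
|S\cap V(D)|\leq a\cdot 2a^3\cdot a^3=2a^7.
\]
By Lemma~\ref{le:halve}, another $\Oh(a\log a)$ moves remove the rest of $S$.
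\end{proof}

\begin{lemma}\label{le:round}
Let $C$ have a tree-decomposition with bags of size at most $3a$, and let $Z$ be cofacial
in $C$. Then there is a random pair $(S,X)$ of subsets of $V(C)$ such that
\begin{enumerate}
\item for every outcome, $Z\subseteq S$, each component of $C[S]$ meets $Z$, and
$\td(C-X,S)=\Oh(a\log a)$; and
\item $\Pr[v\in X]\leq \frac{3}{a}\Pr[v\in S]+\frac{2}{a^2}$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the components separately, taking $S=X=\emptyset$ in those that avoid $Z$. So let
$C$ be connected, and take the BFS layering from a vertex $o\in Z$. Delete the layers in a
uniformly random residue class modulo $a^2$.

Let $L$ be the union of a maximal run of undeleted layers. If $o\in L$, put $C_L=C[L]$ and
$o_L=o$. Otherwise obtain $C_L$ by discarding the later layers and contracting the earlier
ones, which induce a connected graph containing $o$, to a vertex $o_L$. Since planarity is
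closed under minors, $Z_L=(Z\cap L)\cup\{o_L\}$ is cofacial in $C_L$. Every vertex of
$C_L$ is at distance less than $a^2$ from $o_L$. Restricting the bags to $L$ and adding
$o_L$ gives a tree-decomposition of $C_L$ with bags of size at most $3a+1$. So
Lemma~\ref{le:face} provides sets $S_L$ and $X_L$.

Let $S$ be the union of $Z$ and all the sets $S_L\cap L$. Let $X$ be the union of the
deleted layers and all the sets $X_L\cap L$. A vertex of $S_L\cap L$ reaches $Z$ within
$S_L\cap L$ by following its path away from $o_L$. Each component of $C-X$ is a subgraph
of some $C_L-X_L$, and $S\cap L\subseteq S_L$. This proves the first assertion. A vertex
is in a deleted layer with probability $1/a^2$. The residue class determines $S$, and
conditioning on it gives the second assertion by Lemma~\ref{le:face}.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:fr}.} Let $a=6q$. Extend $G$ to a planar
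triangulation $G^+$ having a vertex outside $G$, and take the BFS layering of $G^+$ from
that vertex. Discard the root, and delete the layers in a uniformly random residue class
modulo $a$. Let $C$ be the graph induced by a maximal run of remaining layers. There are
no edges between different runs, so we treat each run separately. As $C$ has fewer than
$a$ layers, the layered separators of $G^+$ give it a tree-decomposition with bags of size
at most $3a$.

Let $R_0$ be the union of all layers before $C$, including the root. It is connected in
$G^+$. For $r=1,\dots,a$, suppose that $R_{r-1}$ is connected in $G^+$. Let
$C_r=C-R_{r-1}$, and let $Z_r$ be the set of vertices of $C_r$ with a neighbour in
$R_{r-1}$. Contracting $R_{r-1}$ shows that $Z_r$ is cofacial in $C_r$. Apply
Lemma~\ref{le:round} to $C_r$ and $Z_r$ to get $(S_r,X_r)$. The set $R_r=R_{r-1}\cup S_r$
is again connected, since each component of $C_r[S_r]$ meets $Z_r$. Note that the sets
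$X_r$ play no role in defining later rounds.

By induction, $R_r$ contains the first $r$ layers of $C$. Hence $S_1,\dots,S_a$ partition
$V(C)$. Delete $X=X_1\cup\dots\cup X_a$. For $v\in V(C)$,
\[
\Pr[v\in X]\leq\sum_{r=1}^{a}\Big(\frac3a\Pr[v\in S_r]+\frac{2}{a^2}\Big)=\frac5a .
\]
Including the deletion of layers, each vertex of $G$ is deleted with probability at most
$6/a=1/q$.

Finally, remove $S_1,\dots,S_a$ from $C-X$ in this order. Once $S_1,\dots,S_{r-1}$ are
gone, the remaining graph is a subgraph of $C_r-X_r$, so $\Oh(a\log a)$ moves remove
$S_r$. Thus $\td(C-X)=\Oh(a^2\log a)=\Oh(q^2\log q)$. \hspace*{\fill}$\Box$

\medskip
\noindent{\bf A gadget for centered colourings.} We turn to Theorem~\ref{th:cen}. Fix
$h\geq 8$. Draw a complete binary tree with $2^h$ leaves in the plane, and join the
vertices of each depth from left to right by a path, called a \emph{row}. The resulting
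graph $\Gamma$ is a piece of the well-known binary hyperbolic grid. The words root, leaf
and subtree refer to the binary tree. The graph $\Gamma$ has maximum degree $5$, and its
inner faces are bounded by cycles of length at most $4$.

The root and the rightmost path of the left subtree contain one vertex of each row and
separate the two subtrees. Recursing on this layered separator gives
$\td(\Gamma)\leq(h+1)^2$. The next lemma shows that this recursion is optimal up to a
constant factor, even for an average leaf. Given a sequence of moves, let $K_u$ denote the
component from which $u$ is removed.

\begin{lemma}\label{le:depth}
For every sequence of moves that removes all of $\Gamma$, there are at least $2^hh^2/16$
pairs $(u,y)$ such that $y$ is a leaf and $y\in K_u$.
\end{lemma}

\begin{proof}
For $m\geq 1$, let $U_m$ be the set of vertices $u$ such that $K_u$ has at least $m$
leaves. The number of pairs is $\sum_m|U_m|$. A connected subgraph of $\Gamma-U_m$ has
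fewer than $m$ leaves, since it is contained in $K_u$ for its first removed vertex $u$.

Let $1\leq j\leq h$ and $m\leq 2^{j-1}$. We claim that each of the $2^{h-j}$ subtrees with
$2^j$ leaves contains at least $j/2$ vertices of $U_m$. Suppose that one contains fewer.
It has $2^{\lceil j/2\rceil}\geq j$ subtrees rooted at relative depth $\lceil j/2\rceil$,
and more than half of them avoid $U_m$. One of its last $\lfloor j/2\rfloor+1$ rows also
avoids $U_m$. This row joins those subtrees into a connected subgraph of $\Gamma-U_m$ with
more than $2^{j-1}$ leaves, a contradiction.

At least $2^{j-2}$ integers $m$ satisfy $2^{j-2}<m\leq 2^{j-1}$. Therefore
\[
\sum_m|U_m|\geq\sum_{j=1}^h 2^{j-2}\cdot 2^{h-j}\cdot \frac j2\geq \frac{2^hh^2}{16}.
\]
\end{proof}

\begin{lemma}\label{le:steiner}
Let $K$ be a component of $\Gamma-R$, and let $\emptyset\neq W\subseteq V(K)$. Then $W$
lies in a connected subgraph of $K$ with at most $(h+1)|W|+20|R|$ vertices.
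\end{lemma}

\begin{proof}
Let $U$ consist of the vertices on the tree paths from $W$ to the root and the vertices of
the inner faces incident to $R$. Then $|U|\leq(h+1)|W|+20|R|$. It suffices to show that
any distinct $x,y\in W$ are connected in $\Gamma[U]-R$.

Let $P$ be their tree path, and let $Q$ be a path between them in $K$. Adding edge sets
modulo $2$, $P+Q$ is a sum of inner face boundaries. Let $\Phi$ be the sum of those
incident to $R$, and $\Phi'$ the sum of the others. Then $P+\Phi=Q+\Phi'$. The left side
lies in $\Gamma[U]$, and the right side avoids $R$. The only vertices of odd degree in this
edge set are $x$ and $y$, so it contains a path between them.
\end{proof}

Put $f=h^2/64$.

\begin{lemma}\label{le:gadget}
Let $\Gamma$ be coloured arbitrarily, and let each leaf $y$ be given a set $F(y)$ of fewer
than $f$ colours. Then there are a connected subgraph $H$ with $\Oh(h^3)$ vertices and a
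nonempty set $Y\subseteq V(H)$ of $\Oh(\log h)$ leaves such that no colour in
$\bigcap_{y\in Y}F(y)$ appears exactly once in $H$.
\end{lemma}

\begin{proof}
Suppose not, and let $D=(h+1)^2$. Let $K$ be a component of $\Gamma-R$ that contains a
leaf, where $|R|\leq D$. Call $u\in V(K)$ \emph{good} if its colour is unique in $K$ and
belongs to $F(y)$ for at least half of the leaves $y$ in $K$.

{\em There is a good vertex.} Assume otherwise. Start with $Y$ consisting of any one leaf
in $K$, and let $I$ be the set of colours that are unique in $K$ and lie in
$\bigcap_{y\in Y}F(y)$. While $I\neq\emptyset$, averaging gives a leaf $y$ in $K$ with
$|I\cap F(y)|<|I|/2$, and we add it to $Y$. We reach $I=\emptyset$ with $|Y|=\Oh(\log h)$.
Now every colour of $\bigcap_{y\in Y}F(y)$ that appears in $K$ appears there at least
twice. Let $W$ consist of $Y$ and two vertices of $K$ of each such colour. Then
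$|W|=\Oh(h^2)$, and Lemma~\ref{le:steiner} gives a subgraph $H\subseteq K$ as in the
statement, a contradiction.

{\em Counting.} Make $D$ moves, each removing a good vertex from every component that
contains a leaf. This is possible: such a component is a component of $\Gamma-R$, where
$R$ consists of the fewer than $D$ vertices removed from the earlier components containing
it. Then remove the rest of $\Gamma$ in at most $D$ further moves.

Call a pair $(u,y)$ of Lemma~\ref{le:depth} \emph{early} if $u$ is removed in the first
$D$ moves. A leaf that survives these moves is in $D$ early pairs and at most $D$ others.
Any other leaf is only in early pairs. So there are at least $2^hh^2/32$ early pairs. In at
least half of them the colour of $u$ lies in $F(y)$, because $u$ is good. Hence some leaf
$y$ is in at least $f$ such pairs. The corresponding components $K_u$ are nested, and the
colour of $u$ is unique in $K_u$, so these vertices $u$ have distinct colours. This
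contradicts $|F(y)|<f$.
\end{proof}

\noindent{\bf Lower bound construction.} Let $b\geq 2$ be an integer and $s=b^2h$. We
define graphs $G_1,\dots,G_s$. Each $G_i$ has a \emph{top} copy of $\Gamma$, whose root is
the root of $G_i$, and a vertex set $\Lambda_i$. Let $G_1=\Gamma$, and let $\Lambda_1$ be
its set of leaves. For $i\geq 2$, start with a top copy of $\Gamma$. For each of its leaves
$y$, take $\lceil sf\rceil^{|V(G_{i-1})|}+1$ new copies of $G_{i-1}$, the \emph{children}
of $y$.
\begin{itemize}
\item If $i\not\equiv 1\pmod b$, join $y$ to the root of each of its children. Let
$\Lambda_i$ consist of the leaves of the top copy and all copies of $\Lambda_{i-1}$.
\item If $i\equiv 1\pmod b$, join $y$ to all of $\Lambda_{i-1}$ in each of its children.
Let $\Lambda_i$ consist of the leaves of the top copy.
\end{itemize}

To check planarity, obtain $G_i^*$ from $G_i$ by adding adjacent vertices $x$ and $z$,
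joining $x$ to $\Lambda_i$ and $z$ to the root. The graph $G_1^*$ is planar: draw $x$ below
the last row and $z$ above the root. In the first case above, $G_i^*$ arises from $G_1^*$
by gluing on copies of $G_{i-1}^*$, identifying their edge $xz$ with an edge $xy$. In the
second case we glue on copies of $G_{i-1}^*-z$, identifying their vertex $x$ with a leaf
$y$. Gluing along an edge or a vertex preserves planarity.

A \emph{chain} of $G_i$ is a sequence $\Gamma_i,\dots,\Gamma_1$ in which $\Gamma_i$ is the
top copy, and each $\Gamma_{j-1}$ is the top copy of a child of some leaf $y_j$ of
$\Gamma_j$.

\begin{lemma}\label{le:access}
Let $\Gamma_i,\dots,\Gamma_1$ be a chain with $2\leq i\leq s$. Let $G'$ be induced by $y_i$
and the child containing $\Gamma_{i-1}$. Then $G'$ has a path $Q$ that starts at $y_i$, has
at most $3bh$ vertices, and is within distance $h+1$ in $G'$ of every vertex of
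$\Gamma_{i-1},\dots,\Gamma_1$.
\end{lemma}

\begin{proof}
Let $y_1$ be any leaf of $\Gamma_1$. If $j>1$ and $j\equiv 1\pmod b$, then $y_j$ is
adjacent to all leaves of $\Gamma_{j-1},\dots,\Gamma_{j-b}$, and in particular to
$y_{j-b}$. Take the largest $j\leq i$ with $j\equiv 1\pmod b$. Starting at $y_i$, traverse
each $\Gamma_r$, for $r=i-1,\dots,j$, from its root down to $y_r$. Then continue through
$y_{j-b},y_{j-2b},\dots,y_1$. This path has at most $b(h+1)+s/b\leq 3bh$ vertices. Each
$\Gamma_r$ with $r<i$ has its root on the path or all its leaves adjacent to the path,
which gives the distance bound.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:cen}.} We may assume that $q$ is large. For a small
constant $c>0$, let $h=\lfloor cq^{1/4}\rfloor$ and $b=\lfloor cq/(h\log q)\rfloor$. Then
\[
(s-1)f=\Omega(b^2h^3)=\Omega(q^{9/4}/\log^2q).
\]
Suppose that $G_s$ has a $q$-centered colouring with fewer than $(s-1)f$ colours. We prove
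by induction on $i$ that each copy of $G_i$ used in the construction has a chain on which
at least $(i-1)f$ colours appear. For $i=s$ this is a contradiction.

The case $i=1$ is trivial, so let $i\geq 2$. By the pigeonhole principle, each leaf $y$ of
the top copy $\Gamma$ has two identically coloured children. By induction, the first of
them has a chain whose set of colours $A(y)$ has size at least $(i-2)f$. Let $F(y)$ be the
set of colours that appear on $\Gamma$ and are not in $A(y)$. If $|F(y)|\geq f$ for some
$y$, then $\Gamma$ followed by this chain is as required.

Otherwise take $H$ and $Y$ from Lemma~\ref{le:gadget}. For each $y\in Y$, add to $H$ the
path $Q_y$ that Lemma~\ref{le:access} gives for the chosen chain below $y$. Each colour
that appears exactly once in $H$ lies in $A(y)$ for some $y\in Y$. For each such colour,
add a path of length at most $h+1$ from $Q_y$ to a vertex of that colour, using only $y$
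and its first child. Finally, for each $y\in Y$, copy everything added in its first child
into its second child.

The resulting subgraph is connected. Every colour on an added vertex appears at least
twice, because the two children are coloured identically. These include all colours that
were unique in $H$, so no colour appears exactly once. The number of colours is at most
\[
(h+2)|V(H)|+3bh|Y|=\Oh(h^4+bh\log h),
\]
which is at most $q$ when $c$ is small enough. This contradicts the colouring being
$q$-centered, and the induction is complete. \hspace*{\fill}$\Box$

\begin{thebibliography}{99}

\bibitem{Baker} Baker, B.S.: Approximation algorithms for NP-complete problems on planar
graphs. J. ACM 41(1), 153--180 (1994)

\bibitem{DFMS} D\k{e}bski, M., Felsner, S., Micek, P., Schr\"oder, F.: Improved bounds for
centered colorings. Advances in Combinatorics (2021)

\bibitem{DEW} Dujmovi\'c, V., Eppstein, D., Wood, D.R.: Structure of graphs with locally
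restricted crossings. SIAM J. Discrete Math. 31(2), 805--824 (2017)

\bibitem{DF} Dujmovi\'c, V., Frati, F.: Stack and queue layouts via layered separators.
arXiv:1608.06458 (2016)

\bibitem{DFJW} Dujmovi\'c, V., Frati, F., Joret, G., Wood, D.R.: Nonrepetitive colourings
of planar graphs with $O(\log n)$ colours. Electron. J. Combin. 20(1) (2013)

\bibitem{DJMMUW} Dujmovi\'c, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood,
D.R.: Planar graphs have bounded queue-number. J. ACM 67(4) (2020)

\bibitem{DMW} Dujmovi\'c, V., Morin, P., Wood, D.R.: Layered separators in minor-closed
graph classes with applications. J. Combin. Theory Ser. B 127, 111--147 (2017)

\bibitem{Dvorak} Dvo\v{r}\'ak, Z.: Sublinear separators, fragility and subexponential
expansion. European J. Combin. 52, 103--119 (2016)

\bibitem{DS} Dvo\v{r}\'ak, Z., Sereni, J.-S.: On fractional fragility rates of graph
classes. Electron. J. Combin. 27(4) (2020)

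\bibitem{HLMR} Hodor, J., La, H., Micek, P., Rambaud, C.: Centered colorings and weak
coloring numbers in minor-closed graph classes. arXiv:2603.13097 (2026)

\bibitem{NO} Ne\v{s}et\v{r}il, J., Ossona de Mendez, P.: Sparsity: Graphs, Structures, and
Algorithms. Springer (2012)

\bibitem{PS} Pilipczuk, M., Siebertz, S.: Polynomial bounds for centered colorings on
proper minor-closed graph classes. J. Combin. Theory Ser. B 151 (2021)

\bibitem{RS} Robertson, N., Seymour, P.D.: Graph minors. II. Algorithmic aspects of
tree-width. J. Algorithms 7(3), 309--322 (1986)

\bibitem{Timar} Tim\'ar, \'A.: Boundary-connectivity via graph theory. Proc. Amer. Math.
Soc. 141(2), 475--480 (2013)

\end{thebibliography}
\end{document}
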